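\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\title[Wiman-Valiron discs via the maximum principle]{Wiman-Valiron discs in direct tracts via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a function with a direct tract $D$. Bergweiler, Rippon and Stallard proved that, for radii outside a set of finite logarithmic measure, $D$ contains a disc of definite size about each point of maximum modulus, and that $f$ behaves like a power of $z$ in this disc. We give a short proof in which their estimates of harmonic measure and Riesz measure are replaced by one application of the maximum modulus principle. The argument also proves the growth theorem of Fuchs on which their proof depends, and Bergweiler's refinement concerning the size of the disc.
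\end{abstract}
\maketitle

\section{Introduction}

An unbounded domain $D\subset\C$ with piecewise smooth boundary and unbounded complement is a {\em direct tract} of a function $f$ if $f$ is continuous in $\overline{D}$, holomorphic in $D$, and satisfies $|f|>R$ in $D$ and $|f|=R$ on $\partial D$, for some $R>0$. For large $r$ we write
\[
M_D(r)=\max_{|z|=r,\,z\in D}|f(z)|
\quad\text{and}\quad
a(r)=\frac{d\log M_D(r)}{d\log r},
\]
the derivative being taken from the right. We let $z_r$ be any point of $D$ with $|z_r|=r$ and $|f(z_r)|=M_D(r)$. Open and closed discs are written $D(c,t)$ and $\overline{D}(c,t)$, and the {\em logarithmic measure} of $F\subset[1,\infty)$ is $\int_F dt/t$.

Near a point of maximum modulus an entire function usually resembles a power of~$z$. This was shown by Wiman and Valiron by means of the Taylor series (see~\cite{Hay74}), and in a form involving $a(r)$ by Macintyre~\cite{Mac38}. Eremenko used a version for tracts in 1982, without a correct proof; see his account in~\cite{Ere20}. That version was established by Bergweiler, Rippon and Stallard. It is the main result of their paper~\cite[Theorem~2.2]{BRS}, where it is applied to escaping sets and to differential equations.

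\begin{thm}\label{main}
Suppose that $f$ has the direct tract $D$ and that $\tau>\frac12$. Then, for all $r\geq1$ outside a set $F$ of finite logarithmic measure, the disc $D(z_r,r/a(r)^\tau)$ lies in~$D$. Uniformly for $z$ in this disc,
\begin{equation}\label{asymp}
f(z)\sim\left(\frac{z}{z_r}\right)^{a(r)}f(z_r)
\quad\text{and}\quad
|f(z)|\sim M_D(|z|)
\end{equation}
as $r\to\infty$, $r\notin F$.
\end{thm}

The difficult assertion is that the disc lies in~$D$. In~\cite[Sections~9--12]{BRS} one supposes that a component of $\C\setminus D$ meets the disc and considers two cases. A large component is excluded by the Carleman-Tsuji estimate of harmonic measure, the two constants theorem and an upper bound for $a(r)$ in terms of $M_D(r)$. A small one is excluded by Jensen's formula, once its Riesz mass has been shown to be a positive integer. After this, \eqref{asymp} follows from the Borel-Carath\'eodory inequality. The proof also needs Fuchs's theorem~\cite{Fuc81} that $a(r)\to\infty$, and a lemma of Borel-Nevanlinna type which is obtained from two recursive covering arguments.

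The closest earlier simplification that we know is due to Langley and Rossi~\cite[Lemma~3.3]{LR}, who work in the unit disc. They avoid the Riesz decomposition by using the argument principle, but retain the two cases and the estimate of harmonic measure. For other developments of the method of~\cite{BRS} we refer to~\cite{Ber11,FR,Lan24,Wat}.

Here we prove Theorem~\ref{main} without looking at the components of $\C\setminus D$. The idea is to carry out the usual proof of the Borel-Carath\'eodory inequality {\em before} it is known that the function is defined in a whole disc. One extra factor in the auxiliary function takes care of the unknown part of the boundary, and the inclusion and~\eqref{asymp} then come out together. Fuchs's theorem follows from the same estimate, no upper bound for $a(r)$ is required, and the exceptional set can be written down directly. We use only the maximum modulus principle and the three circles theorem, the latter being needed already to define~$a(r)$.

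In Section~\ref{tracts} we state an estimate for a single radius (Theorem~\ref{local}) and Fuchs's theorem. Section~\ref{schwarz} contains the key lemma, from which both are deduced in Section~\ref{prooflocal}. The exceptional set is constructed in Section~\ref{real}, and Theorem~\ref{main} follows in Section~\ref{proofmain}. Section~\ref{size}, which is not needed for Theorem~\ref{main}, shows that the method also gives the larger discs of~\cite{Ber11}.

\section{Direct tracts}\label{tracts}

Throughout, $f$, $D$ and $R$ are as above. The function $v$ which equals $\log(|f|/R)$ in $D$ and $0$ elsewhere is nonconstant and subharmonic in~$\C$. For any such function, $B(r)=\max_{|z|=r}v(z)$ is a nondecreasing, unbounded, convex function of $\log r$, by the three circles theorem~\cite[Chapter~2]{HK}. We can therefore fix $r_0\geq1$ such that
\begin{equation}\label{r0}
M_D(r)=Re^{B(r)}\geq 3R\quad\text{for } r\geq r_0.
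\end{equation}
We regard $a(r)$ as defined for all $r>0$, as the right derivative of $B(r)$ with respect to $\log r$. It is nonnegative and nondecreasing, and it is the quantity called $a(r,v)$ in~\cite{BRS}.

The following result says that $D$ contains a disc about $z_r$ whenever $a$ varies little near~$r$.

\begin{thm}\label{local}
Let $\rho>0$, $0<\delta\leq\frac1{40}$ and $r\geq r_0e^{2\rho}$. Suppose that
\begin{equation}\label{flat}
2\rho\left(a(re^{2\rho})-a(re^{-2\rho})\right)\leq\delta.
\end{equation}
If $|h|\leq\rho$, then the point $z=z_re^h$ lies in $D$ and satisfies
\begin{equation}\label{localest}
\left|\frac{f(z)}{e^{a(r)h}f(z_r)}-1\right|<8\delta
\quad\text{and}\quad
1-9\delta\leq\frac{|f(z)|}{M_D(|z|)}\leq1.
\end{equation}
\end{thm}

We shall apply this twice. The choice $\rho=2a(r)^{-\tau}$ leads to Theorem~\ref{main}, while $\rho=\pi$ gives the next result.

\begin{thm}\label{fuchs}
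We have $a(r)\to\infty$, and hence $\log M_D(r)/\log r\to\infty$, as $r\to\infty$.
\end{thm}

This is the theorem of Fuchs~\cite{Fuc81} mentioned above. Other proofs are in~\cite{Lyo84} and~\cite[Section~9]{BRS}.

\section{A variant of Schwarz's lemma}\label{schwarz}

In the following lemma nothing is assumed about the shape or connectivity of~$\Omega$.

\begin{la}\label{key}
Let $\Omega\subset\C$ be an open set containing $0$, and let $g$ be continuous in $\overline{\Omega}$ and holomorphic in $\Omega$, with $g(0)=1$. Let $\rho>0$ and $0<\eps\leq\frac1{20}$, and suppose that
\[
|g|\leq1+\eps\ \text{ on }\ \overline{\Omega}\cap\overline{D}(0,2\rho)
\quad\text{and}\quad
|g|\leq\tfrac12\ \text{ on }\ \partial\Omega\cap\overline{D}(0,2\rho).
\]
Then $\overline{D}(0,\rho)\subset\Omega$, and $|g-1|<4\eps$ in $\overline{D}(0,\rho)$.
\end{la}

\begin{proof}
Let $d$ be the largest number in $(0,\rho]$ such that $D(0,d)\subset\Omega$, and let $U=\Omega\cap D(0,2\rho)$. On $\overline{U}$ we define
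\[
G=g\cdot\frac{g-1}{1+2\eps-g}.
\]
Since $\re g\leq1+\eps$, the denominator does not vanish, and each value of $g$ is at least as close to $1$ as to $1+2\eps$. Thus $|G|\leq|g|$. As $G(0)=0$, the function $G(h)/h$ is holomorphic in $U$ and continuous in~$\overline{U}$.

Let $h\in\partial U$. Either $|h|=2\rho\geq2d$ and $|G(h)|\leq1+\eps$, or $h\in\partial\Omega$, in which case $|h|\geq d$ and $|G(h)|\leq\frac12$. Hence $|G(h)/h|\leq(1+\eps)/(2d)$ on $\partial U$, and so on $\overline{U}$ by the maximum principle. In particular,
\begin{equation}\label{upper}
|G(h)|\leq\frac{1+\eps}{2}\leq\frac{21}{40}\quad\text{for }|h|\leq d.
\end{equation}
On the other hand, at a point where $|g-1|=4\eps$ we have
\[
|G|\geq(1-4\eps)\,\frac{4\eps}{6\eps}\geq\frac{8}{15}>\frac{21}{40}.
\]
By~\eqref{upper}, the continuous function $|g-1|$ omits the value $4\eps$ on the connected set $\overline{D}(0,d)$. It vanishes at $0$, so $|g-1|<4\eps$ throughout $\overline{D}(0,d)$. Therefore $|g|>\frac45$ in this closed disc, which consequently does not meet $\partial\Omega$. Thus $\overline{D}(0,d)\subset\Omega$, and the maximality of $d$ forces $d=\rho$.
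\end{proof}

\begin{rem}
Without its first factor, $G$ is the function to which Schwarz's lemma is applied in the classical proof of the Borel-Carath\'eodory inequality. Multiplying by a function which is small on an uncontrolled part of the boundary is also a known device, used for example to prove Rad\'o's theorem in~\cite[Chapter~12]{Rud}.

Eremenko~\cite{Ere20} points out that Theorem~\ref{main} does not extend to general harmonic functions in place of $\log|f|$. So a proof must use the fact that $f$ itself is single-valued. In~\cite{BRS} this enters through the integrality of the Riesz mass. Here it enters when we form $g-1$.
\end{rem}

\section{Proofs of Theorems~\ref{local} and~\ref{fuchs}}\label{prooflocal}

\begin{proof}[Proof of Theorem~\ref{local}]
As in~\cite{BRS,Mac38}, we divide $f$ by the expected power. Let $\Omega=\{h\in\C:z_re^h\in D\}$ and
\[
g(h)=\frac{f(z_re^h)}{e^{a(r)h}f(z_r)}\quad\text{for }h\in\overline{\Omega}.
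\]
Then $0\in\Omega$ and $g(0)=1$. Since $a$ is nondecreasing, \eqref{flat} gives
\[
\log\frac{M_D(re^t)}{e^{a(r)t}M_D(r)}=\int_0^t\left(a(re^s)-a(r)\right)ds\leq\delta
\quad\text{for }-2\rho\leq t\leq2\rho.
\]
Taking $t=\re h$ and writing $z=z_re^h$, we obtain
\begin{equation}\label{gbound}
|g(h)|\leq e^\delta\,\frac{|f(z)|}{M_D(|z|)}
\quad\text{for }h\in\overline{\Omega}\cap\overline{D}(0,2\rho).
\end{equation}
The right-hand side is at most $e^\delta\leq1+2\delta$. If $h\in\partial\Omega$, then $z\in\partial D$ and $|f(z)|=R$, so by~\eqref{r0} it is at most $e^\delta/3<\frac12$. Lemma~\ref{key}, with $\eps=2\delta$, now shows that $z\in D$ and $|g(h)-1|<8\delta$ for $|h|\leq\rho$. For these $h$, a second use of~\eqref{gbound} gives
\[
1\geq\frac{|f(z)|}{M_D(|z|)}\geq e^{-\delta}(1-8\delta)\geq1-9\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fuchs}]
If $a(r)$ does not tend to $\infty$, then it has a finite limit. So~\eqref{flat} holds with $\rho=\pi$ and $\delta=\frac1{40}$ for all large~$r$. By Theorem~\ref{local}, with $h=i\theta$ and $-\pi\leq\theta\leq\pi$, the circle $|z|=r$ lies in $D$ for all large~$r$. This is impossible because $\C\setminus D$ is unbounded. The statement about $M_D(r)$ follows by integration.
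\end{proof}

\section{A growth lemma for monotone functions}\label{real}

It remains to verify~\eqref{flat} for most~$r$. This is done by a lemma of Borel-Nevanlinna type, which takes the place of~\cite[Lemma~11.1]{BRS}.

\begin{la}\label{squares}
Let $T:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded, and let $\tau>\frac12$. Then, for all $x\geq0$ outside a set $E$ of finite measure,
\begin{equation}\label{osc}
T\left(x+4T(x)^{-\tau}\right)-T\left(x-4T(x)^{-\tau}\right)\leq3\sqrt{T(x)}.
\end{equation}
\end{la}

\begin{proof}
The sets $J_n=\{x\geq0:n^2\leq T(x)<(n+1)^2\}$, for $n=0,1,\ldots$, partition $[0,\infty)$ into bounded intervals, some of which may be empty or single points. Let $E$ consist of $J_0$ and, for each $n\geq1$, the points of $J_n$ at distance at most $4n^{-2\tau}$ from an endpoint of~$J_n$. Since $\sum 8n^{-2\tau}<\infty$, the measure of $E$ is finite.

If $x\in J_n\setminus E$, then both points $x\pm4T(x)^{-\tau}$ lie in $J_n$, because $T(x)^{-\tau}\leq n^{-2\tau}$. So the left-hand side of~\eqref{osc} is defined, and it is at most $2n+1\leq3\sqrt{T(x)}$.
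\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

By Theorem~\ref{fuchs}, Lemma~\ref{squares} applies to $T(x)=a(e^x)$. The set $F=\{e^x:x\in E\}$ has finite logarithmic measure, and for $r\notin F$ the inequality~\eqref{osc} is precisely~\eqref{flat} with
\[
\rho=2a(r)^{-\tau}\quad\text{and}\quad\delta=12\,a(r)^{1/2-\tau}.
\]
Both $\rho$ and $\delta$ tend to $0$ as $r\to\infty$. After adding a bounded interval to $F$, we may thus assume that $\rho\leq1$, $\delta\leq\frac1{40}$ and $r\geq r_0e^{2\rho}$ for all $r\in[1,\infty)\setminus F$.

For such $r$, let $z\in D(z_r,r/a(r)^\tau)$. Then $z=z_r(1+w)$ with $|w|<\rho/2\leq\frac12$. So $z=z_re^h$, where the principal value $h=\log(1+w)$ satisfies $|h|\leq2|w|<\rho$. By Theorem~\ref{local}, we have $z\in D$ and~\eqref{localest} holds. Since $e^{a(r)h}=(z/z_r)^{a(r)}$ and $\delta\to0$, this gives~\eqref{asymp}.\qed

\begin{rem}
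The proof shows that the relative errors in~\eqref{asymp} are $O(a(r)^{1/2-\tau})$ and that $F$ does not depend on the choice of the points~$z_r$. The smoothness of $\partial D$ has not been used.
\end{rem}

\section{Application to the size of the discs}\label{size}

Bergweiler~\cite[Theorem~1.1]{Ber11} proved the following result for differentiable $\psi$ satisfying $0<K\leq t\psi'(t)/\psi(t)\leq L<2$ with constants $K$ and~$L$. He also showed that, for sufficiently regular $\psi$, the convergence of the integral is necessary~\cite[Theorem~1.2]{Ber11}. To obtain the result from Theorem~\ref{local} we need only replace the squares in Lemma~\ref{squares} by other division points.

\begin{thm}\label{psi}
Let $t_0>0$ and let $\psi:[t_0,\infty)\to(0,\infty)$ be nondecreasing, with $\int_{t_0}^\infty dt/\psi(t)<\infty$. Then Theorem~\ref{main} holds for the disc $D\bigl(z_r,r/\sqrt{\psi(a(r))}\bigr)$.
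\end{thm}

\begin{proof}
For integers $k$ with $2^k\geq t_0$ put $\rho_k=2/\sqrt{\psi(2^k)}$. By Cauchy's condensation test we have $\sum2^k\rho_k^2<\infty$. In particular $\rho_k=O(2^{-k/2})$, so $\sum\rho_k<\infty$. Choose positive numbers $\delta_k$ tending to $0$ so slowly that $\sum2^k\rho_k^2/\delta_k<\infty$, and partition $[2^k,2^{k+1})$ into $N_k=\lceil2^{k+1}\rho_k/\delta_k\rceil$ intervals $I$ of equal length. This length is at most $\delta_k/(2\rho_k)$.

For each such $I$, the set $\{x\geq0:a(e^x)\in I\}$ is a bounded interval, possibly empty. We place in $E$ those of its points which are at distance at most $2\rho_k$ from one of its endpoints. The measure of $E$ is at most
\[
\sum_k4\rho_kN_k\leq\sum_k\left(4\rho_k+\frac{2^{k+3}\rho_k^2}{\delta_k}\right)<\infty.
\]
If $r$ is large and $\log r\notin E$, then $a(r)$ and $a(re^{\pm2\rho_k})$ lie in the same interval $I$, where $k$ is determined by $2^k\leq a(r)<2^{k+1}$. Hence~\eqref{flat} holds with $\rho=\rho_k$ and $\delta=\delta_k$. These tend to $0$ as $r\to\infty$, and $1/\sqrt{\psi(a(r))}\leq\rho_k/2$. The conclusion now follows from Theorem~\ref{local} exactly as in Section~\ref{proofmain}.
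\end{proof}

\end{document}
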